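\documentclass{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\p}{\mathfrak p}
\newcommand{\s}{\mathfrak s}
\newcommand{\sinf}{{\textstyle\inf_s}}
\newcommand{\ssup}{{\textstyle\sup_s}}
\newcommand{\Mov}{\operatorname{Mov}}

\title{Euclidean Artin groups are residually Garside}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe a filling operation that turns certain Garside groups of infinite type into Garside groups of finite type, by making a large power of the Garside element central. It applies to the crystallographic Garside groups of McCammond and Sulway. It follows that every Euclidean Artin group is fully residually Garside of finite type, and so fully residually biautomatic. We do not decide whether these Artin groups are themselves biautomatic. We do show that a Garside group whose simple elements fall into finitely many classes under conjugation by the Garside element need not be biautomatic.
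\end{abstract}

\section{Introduction}

Garside groups of finite type, which include the Artin groups of spherical type, are biautomatic~\cite{DP}. Whether the same holds for all Artin groups of Euclidean type is an open problem. The answer is positive in type $\widetilde A_n$~\cite{CP}, but to our knowledge it is unknown in types $\widetilde D_n$, $\widetilde E_6$, $\widetilde E_7$ and $\widetilde E_8$.

Garside theory reaches the Euclidean groups through structures with infinitely many simple elements. These were introduced by Digne in types $\widetilde A_n$ and $\widetilde C_n$~\cite{Digne1,Digne2}. McCammond and Sulway~\cite{MS} then embedded every irreducible Euclidean Artin group in a Garside group of infinite type, thereby solving its word problem, and Paolini and Salvetti~\cite{PS} used these groups to prove the $K(\pi,1)$ conjecture in Euclidean type. Results that rely on the finiteness of the set of simple elements, such as biautomaticity, do not apply to them.

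In this paper we show that finiteness can be recovered in a quotient. We call a Garside structure {\it periodic} if conjugation by the Garside element $\Delta$ has finitely many orbits of simple elements, and every simple element with infinite orbit has finitely many prefixes.

\begin{theorem}\label{T:filling}
Let $G$ be a group with a periodic Garside structure. There is an integer $e\geq1$ such that, for all large $N$, the quotient
$$G_N=G/[G,\Delta^{eN}]$$
is a Garside group of finite type. For each $x\in G$ and all $N$ large enough in terms of $x$, the projection $G\to G_N$ preserves the left normal form of $x$, its summit infimum and its summit supremum.
\end{theorem}

The groups of McCammond and Sulway are periodic, and we obtain the following.

\begin{theorem}\label{T:Artin}
Let $A$ be an irreducible Artin group of Euclidean type and let $F\subset A$ be finite. There is a homomorphism from $A$ to a Garside group of finite type which is injective on $F$. In particular, $A$ is a limit, in the space of marked groups, of subgroups of biautomatic groups.
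\end{theorem}

We stress that Theorem~\ref{T:Artin} falls short of biautomaticity. The automata depend on $N$, and we obtain no automatic structure on $A$ or on $G$. The first condition in the definition of periodicity is certainly not enough to produce one:

\begin{theorem}\label{T:example}
There are two-generator Garside groups of infinite type in which the simple elements form four orbits under conjugation by $\Delta$, which are not finitely presented, and which have unsolvable word problem. In particular, they are not automatic.
\end{theorem}

The construction is modelled on group theoretic Dehn filling~\cite{GM,Osin}, although no hyperbolicity is involved. The words {\it horizontal} and {\it vertical}, and the observation that the Euclidean intervals are periodic along the Coxeter axis, come from~\cite{MS}.

The paper is organised as follows. Section~\ref{S:background} recalls Garside structures, germs and cyclic sliding. In Section~\ref{S:filling} we construct the quotients and prove Theorem~\ref{T:filling}. Section~\ref{S:applications} contains an application to translation numbers and the proof of Theorem~\ref{T:Artin}. The examples of Theorem~\ref{T:example} are given in Section~\ref{S:examples}.

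\section{Background}\label{S:background}

\subsection{Garside structures and germs}

A {\bf Garside structure} on a group $G$ consists of a submonoid $P$ and an element $\Delta\in P$ with the following properties.
\begin{enumerate}
\item[(G1)] The relation $a\preccurlyeq b\Leftrightarrow a^{-1}b\in P$ is a lattice order on $G$, with operations $\wedge$ and $\vee$.
\item[(G2)] The set $S=\{a\mid 1\preccurlyeq a\preccurlyeq\Delta\}$ of {\bf simple elements} generates $G$.
\item[(G3)] The automorphism $\tau(x)=\Delta^{-1}x\Delta$ preserves $P$.
\item[(G4)] There is a homomorphism $\lambda:G\to\ZZ$, the {\bf weight}, which is positive on $P\setminus\{1\}$.
\end{enumerate}
Thus all our structures are weighted. The structure has {\bf finite type} if $S$ is finite. The {\bf prefixes} of $b\in S$ are the elements $a\in S$ with $a\preccurlyeq b$. We write $\partial a=a^{-1}\Delta$, and $\|\Delta\|$ for the largest number of factors in a decomposition of $\Delta$ into nontrivial elements of $P$. Note that $\|\Delta\|\leq\lambda(\Delta)$.

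\begin{definition}
A {\bf Garside germ} is a set $S$ with a partially defined product, a unit $1$, an element $\Delta$ and a map $\lambda:S\to\ZZ$, such that:
\begin{enumerate}
\item $(ab)c$ is defined if and only if $a(bc)$ is, and then they are equal;
\item the product is left and right cancellative;
\item $\lambda$ is additive on defined products and positive on $S\setminus\{1\}$;
\item every element is both a left and a right divisor of $\Delta$;
\item left divisibility is a lattice order on $S$.
\end{enumerate}
\end{definition}

Right divisibility is then a lattice order too, since taking complements in $\Delta$ is an anti-isomorphism between the two orders. We use the following standard result.

\begin{theorem}[{see \cite{Bessis} and \cite[Chapter VI]{DDGKM}}]\label{T:germ}
Let $S$ be a Garside germ. The group with generators $S$, and a relation $ab=c$ for each defined product, has a Garside structure whose set of simple elements is a copy of $S$. A product of two simple elements is simple exactly when it is defined in the germ. Conversely, the simple elements of any Garside structure form a Garside germ, which presents the group in this way.
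\end{theorem}

\subsection{Normal forms and cyclic sliding}

Each $x\in G$ has a unique {\bf left normal form} $x=\Delta^px_1\cdots x_r$, where $x_i\in S\setminus\{1,\Delta\}$ and $\partial x_i\wedge x_{i+1}=1$. One sets $\inf(x)=p$, $\sup(x)=p+r$ and $\ell(x)=r$. Then $\inf(x)$ is the largest $k$ with $\Delta^k\preccurlyeq x$, and $\sup(x)$ is the least $k$ with $x\preccurlyeq\Delta^k$. The {\bf summit infimum} $\sinf(x)$ is the maximum of $\inf$ on the conjugacy class of $x$, and the {\bf summit supremum} $\ssup(x)$ is the minimum of $\sup$ on it. Both exist by (G4).

Following~\cite{GG}, put $\p(x)=\tau^{-p}(x_1)\wedge\partial x_r$ if $r>0$, and $\p(x)=1$ otherwise. The {\bf cyclic sliding} of $x$ is $\s(x)=\p(x)^{-1}x\,\p(x)$. We need the following weak form of the bound in \cite[\S3.1]{GG}, which rests on~\cite{BKL}.

\begin{theorem}[Gebhardt, Gonz\'alez-Meneses]\label{T:sliding}
In a Garside group of finite type, if $m\geq\ell(x)\|\Delta\|$ then $\inf(\s^m(x))=\sinf(x)$ and $\sup(\s^m(x))=\ssup(x)$.
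\end{theorem}

\section{Filling a periodic structure}\label{S:filling}

\subsection{Heights}

\begin{definition}
A Garside structure is {\bf periodic} if:
\begin{enumerate}
\item[(P1)] $\tau$ has finitely many orbits on $S$;
\item[(P2)] every simple element with infinite $\tau$-orbit has finitely many prefixes.
\end{enumerate}
\end{definition}

Fix a periodic structure on $G$. Choose $e\geq1$ such that $\sigma=\tau^e$ fixes every simple element with finite orbit. We call these elements {\bf horizontal}, and the other simple elements {\bf vertical}. There are finitely many horizontal elements, and $\langle\sigma\rangle$ acts freely on the vertical ones with finitely many orbits. Hence we may choose an integer {\bf height} $h(a)$ for each vertical $a$ so that
$$h(\sigma(a))=h(a)+1 .$$

\begin{lemma}\label{L:triangle}
There is an integer $K\geq0$ with the following property. If $a$, $b$ and $ab$ are simple, then any two vertical elements among them have heights differing by at most $K$.
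\end{lemma}

\begin{proof}
Differences of heights are invariant under $\sigma$, so it is enough to show that the triples $(a,b,ab)$ form finitely many $\sigma$-orbits. If $ab$ is vertical, there are finitely many choices for it up to $\sigma$, and then finitely many choices for $a$ by (P2). If $ab$ is horizontal, there are finitely many choices for it, each fixed by $\sigma$, and finitely many choices for $a$ up to $\sigma$. In both cases $a$ and $ab$ determine $b$.
\end{proof}

\subsection{The quotient germ}

Let $N>4K$. Denote by $S_N$ the finite set of orbits of $\sigma^N$ on $S$, and by $\bar a$ the orbit of $a$. We declare $\bar a\,\bar b$ to be defined if the representatives can be chosen so that $ab$ is simple, and we then set $\bar a\,\bar b=\overline{ab}$.

As $\sigma$ is an automorphism of the germ $S$, the representative of any {\it one} of the three terms of a defined product may be prescribed. We use this repeatedly.

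\begin{lemma}\label{L:product}
The product on $S_N$ is well defined, associative and cancellative.
\end{lemma}

\begin{proof}
For the first claim, suppose that $ab$ and $ab'$ are simple and $b'=\sigma^{kN}(b)$. If $a$ is horizontal then $ab'=\sigma^{kN}(ab)$. If $b$ is horizontal then $b'=b$. Otherwise $h(b)$ and $h(b')$ are both within $K$ of $h(a)$, so $|kN|\leq2K$ and $k=0$. In all cases $\overline{ab'}=\overline{ab}$.

Suppose that $(\bar a\,\bar b)\bar c$ is defined. Choose $a$ and $b$ with $ab$ simple, and then $c$ with $(ab)c$ simple. Then $bc$ is simple, so $\bar a(\bar b\,\bar c)$ is defined and equals $\overline{abc}$. The converse is symmetric.

Finally, suppose that $ab$ and $ab'$ are simple and $ab'=\sigma^{kN}(ab)$. If $a$ is horizontal then $b'=\sigma^{kN}(b)$. If $ab$ is horizontal then $b'=b$. Otherwise $h(ab)$ and $h(ab')$ are both within $K$ of $h(a)$, so $k=0$ and $b'=b$. This gives left cancellation, and right cancellation is symmetric.
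\end{proof}

By definition, $\bar a$ left divides $\bar b$ if and only if $a\preccurlyeq\sigma^{kN}(b)$ for some $k$. This is a partial order, because the weight descends to $S_N$.

We say that $a,b\in S$ are {\bf $N$-close} if one of them is horizontal, or if both are vertical and $|h(a)-h(b)|\leq N/2$. Any two elements of $S_N$ have $N$-close representatives. Moreover, any two given elements of $S$ are $N$-close for all large $N$.

\begin{lemma}\label{L:lattice}
If $a$ and $b$ are $N$-close, then $\overline{a\wedge b}$ is the greatest lower bound of $\bar a$ and $\bar b$ in $S_N$, and $\overline{a\vee b}$ is their least upper bound.
\end{lemma}

\begin{proof}
Clearly $\overline{a\wedge b}$ is a lower bound. Let $\bar d$ be another one, and choose $d$ and $k$ with $d\preccurlyeq a$ and $d\preccurlyeq\sigma^{kN}(b)$. We show that some representative of $\bar d$ is a prefix of both $a$ and $b$.

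If $d$ or $b$ is horizontal, then $d\preccurlyeq b$. If $a$ is horizontal, then $\sigma^{-kN}(d)$ is a prefix of $a$ and of $b$. If all three are vertical, Lemma~\ref{L:triangle} gives $|h(a)-h(b)-kN|\leq2K$. Hence $|kN|\leq2K+N/2<N$, so $k=0$.

Thus $\bar d$ divides $\overline{a\wedge b}$. Reversing the inequalities gives the statement for upper bounds.
\end{proof}

\begin{proposition}\label{P:quotient}
For $N>4K$, the group $G_N=G/[G,\Delta^{eN}]$ has a Garside structure of finite type whose set of simple elements is $S_N$.
\end{proposition}

\begin{proof}
Every element of $S_N$ is a left and a right divisor of $\bar\Delta$. Together with Lemmas~\ref{L:product} and~\ref{L:lattice}, this shows that $S_N$ is a finite Garside germ. Its presentation is obtained from the presentation of $G$ by $S$ by adding the relations $a=\sigma^N(a)$ for $a\in S$. Since $S$ generates $G$, these say precisely that $\Delta^{eN}$ is central. The result follows from Theorem~\ref{T:germ}.
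\end{proof}

Let $\pi_N:G\to G_N$ be the projection. It preserves weights, sends positive elements to positive elements, and commutes with $\tau$ and $\partial$. A decomposition of $\bar\Delta$ in $S_N$ lifts to $S$ one factor at a time, so $\|\bar\Delta\|=\|\Delta\|$.

\subsection{Normal forms and summit invariants}

\begin{proposition}\label{P:normal}
Let $x\in G$ have left normal form $\Delta^px_1\cdots x_r$. For all large $N$, the left normal form of $\pi_N(x)$ is $\bar\Delta^p\bar x_1\cdots\bar x_r$, and $\s(\pi_N(x))=\pi_N(\s(x))$.
\end{proposition}

\begin{proof}
The case $r=0$ is clear. Otherwise take $N$ so large that the pairs $(\partial x_i,x_{i+1})$ and $(\tau^{-p}(x_1),\partial x_r)$ are $N$-close. Each $\bar x_i$ differs from $1$ and $\bar\Delta$, by its weight. Lemma~\ref{L:lattice} gives $\partial\bar x_i\wedge\bar x_{i+1}=1$, which proves the first claim. It also gives $\p(\pi_N(x))=\pi_N(\p(x))$, which proves the second.
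\end{proof}

\begin{corollary}\label{C:injective}
Every finite subset of $G$ is mapped injectively by $\pi_N$ for all large $N$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{P:normal} to the elements $x^{-1}y$, for distinct $x$ and $y$ in the subset.
\end{proof}

The summit invariants involve the whole conjugacy class, so Proposition~\ref{P:normal} does not control them directly. Cyclic sliding reduces them to a number of conjugates that is independent of $N$.

\begin{proposition}\label{P:summit}
Let $x\in G$ and $m=\ell(x)\|\Delta\|$. For all large $N$,
$$\sinf(\pi_N(x))=\sinf(x)=\inf(\s^m(x)),\qquad \ssup(\pi_N(x))=\ssup(x)=\sup(\s^m(x)).$$
\end{proposition}

\begin{proof}
Take $N$ so large that Proposition~\ref{P:normal} applies to $x,\s(x),\ldots,\s^m(x)$. Then $\ell(\pi_N(x))=\ell(x)$ and $\s^m(\pi_N(x))=\pi_N(\s^m(x))$. Theorem~\ref{T:sliding}, applied in $G_N$, gives
$$\sinf(\pi_N(x))=\inf(\pi_N(\s^m(x)))=\inf(\s^m(x))\leq\sinf(x).$$
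On the other hand, $\Delta^k\preccurlyeq y$ implies $\bar\Delta^k\preccurlyeq\pi_N(y)$, so $\sinf(x)\leq\sinf(\pi_N(x))$. The argument for suprema is the same.
\end{proof}

Propositions~\ref{P:quotient}, \ref{P:normal} and~\ref{P:summit} prove Theorem~\ref{T:filling}.

\section{Applications}\label{S:applications}

\subsection{Translation numbers}

Lee and Lee~\cite{LL1,LL2} showed that for each element $x$ of a Garside group of finite type there is a rational number $t$, with denominator at most $\|\Delta\|$, such that $\sinf(x^k)=\lfloor kt\rfloor$ for all $k\geq1$. This passes to the limit.

\begin{corollary}
The same statement holds in every group with a periodic Garside structure.
\end{corollary}

\begin{proof}
Let $t_N$ be the number attached to $\pi_N(x)$. For large $N$ we have $\lfloor t_N\rfloor=\sinf(x)$ by Proposition~\ref{P:summit}, and the denominator of $t_N$ is at most $\|\Delta\|$. So some value $t$ is taken for infinitely many $N$. Given $k$, choose such an $N$ large enough for Proposition~\ref{P:summit} to apply to $x^k$. Then $\sinf(x^k)=\lfloor kt\rfloor$.
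\end{proof}

\subsection{Euclidean Artin groups}

Let $W$ be an irreducible Euclidean Coxeter group acting on $\RR^n$, with Artin group $A$, and let $w$ be a Coxeter element. For $u\in W$ write $u_0$ for its linear part, $\Mov(u)$ for the image of $u_0-1$, and $\ell_R(u)$ for its reflection length. An element is {\bf elliptic} if it fixes a point. In that case $u(y)-y\in\Mov(u)$ for every point $y$, and $\ell_R(u)=\dim\Mov(u)$.

We have $\ell_R(w)=n+1$. Some power $w^q$ is the translation $t_\mu$ by a vector $\mu\neq0$, and $\mu$ spans the fixed space of $w_0$. The interval $[1,w]^W$ is the set of $u\in W$ with $\ell_R(u)+\ell_R(u^{-1}w)=n+1$. Its {\bf middle row} $M$ consists of those $u$ for which both $u$ and $u^{-1}w$ are elliptic.

\begin{theorem}[{McCammond, Sulway \cite[Theorems A--C and Part III]{MS}}]\label{T:MS}
There is a crystallographic group $C\supseteq W$, with a weighted generating set, whose interval $[1,w]^C$ is the set of simple elements of a Garside group $G$ containing $A$. The Garside element corresponds to $w$. The interval $[1,w]^C$ contains $[1,w]^W$, on which the weight is the reflection length, and $[1,w]^C\setminus M$ is finite.
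\end{theorem}

The weights in~\cite{MS} are rational with bounded denominators, so (G4) holds after rescaling. The automorphism $\tau$ acts on $[1,w]^C$ as conjugation by $w$, and it preserves $M$.

\begin{proposition}\label{P:periodic}
The Garside structure of Theorem~\ref{T:MS} is periodic.
\end{proposition}

\begin{proof}
Let $u\in M$ and $v=u^{-1}w$. We first show that
\begin{equation}\label{E:span}
\Mov(u)+\Mov(v)=\RR^n .
\end{equation}
Suppose that $\nu$ is orthogonal to both subspaces. Then $u$ and $v$ preserve the function $y\mapsto\langle\nu,y\rangle$, and hence so do $w$ and $w^q=t_\mu$. So $\nu$ is fixed by $w_0$ and orthogonal to $\mu$, which forces $\nu=0$.

The dimensions of the two subspaces add up to $n+1$, so $L=\Mov(u)\cap\Mov(v)$ is a line. Moreover $u_0\mu\neq\mu$. Otherwise $v_0\mu=\mu$ as well, and $\mu$ would be orthogonal to both subspaces, contradicting~\eqref{E:span}.

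Now let $u'\in M$ have the same linear part as $u$, and put $v'=u'^{-1}w$. Then $u^{-1}u'=vv'^{-1}$ is a translation $t_\xi$. As $u$ and $u'$ are elliptic we have $\xi\in\Mov(u)$, and as $v$ and $v'$ are elliptic we have $\xi\in\Mov(v)$. So $\xi$ lies in the intersection of $L$ with the translation lattice of $W$, which is a cyclic group. Conjugation by $w^q$ sends $ut_\xi$ to $ut_{\xi+\xi_0}$, where $\xi_0=\mu-u_0^{-1}\mu$ is a nonzero element of this cyclic group. Therefore the elements of $M$ with linear part $u_0$ meet only finitely many $\tau$-orbits. There are finitely many linear parts and $[1,w]^C\setminus M$ is finite, so (P1) holds.

An element with infinite orbit lies in $M$. To prove (P2), let $u\in M$ and let $u=ab$ be a product in the germ. There are finitely many such products with $a\notin M$ or $b\notin M$, so assume that $a,b\in M$. Additivity of the weight gives
$$\dim\Mov(u)=\dim\Mov(a)+\dim\Mov(b).$$
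Since $\Mov(u)\subseteq\Mov(a)+\Mov(b)$, it follows that $\Mov(a)\cap\Mov(b)=0$. Fix a point $y$ with $u(y)=y$. The vector $b(y)-y=a^{-1}(y)-y$ lies in this intersection, so $a$ fixes $y$. The stabiliser of $y$ in $W$ is finite, and (P2) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Artin}]
Embed $A$ in the group $G$ of Theorem~\ref{T:MS}. By Propositions~\ref{P:periodic} and~\ref{P:quotient}, the groups $G_N$ are Garside of finite type for large $N$, and hence biautomatic~\cite{DP}. By Corollary~\ref{C:injective}, $\pi_N$ is injective on $F$ for large $N$. Applying this to balls in $A$ shows that the marked groups $\pi_N(A)$ converge to $A$.
\end{proof}

\section{Examples}\label{S:examples}

We finish by showing that (P1) alone does not even imply finite presentability. Let $I$ be a set of positive integers. For $n\in I$ and $u=100^n$, consider the triple $(u,\,10u,\,1-11u)$, whose entries add up to $1$. Let $D$ be the set of all entries of these triples.

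\begin{lemma}\label{L:Sidon}
If $d_1+d_2=d_3+d_4$ with all $d_i\in D$, then $\{d_1,d_2\}=\{d_3,d_4\}$.
\end{lemma}

\begin{proof}
Otherwise the two pairs are disjoint. Let $n$ be the largest index that occurs. The terms of smaller index, together with the constants $1$, contribute at most $33\cdot100^{n-1}+4<100^n$ in absolute value. So the coefficients of $100^n$ on the two sides agree. But the multisets of at most two elements of $\{1,10,-11\}$ have pairwise distinct sums. Hence the terms of index $n$ are the same on both sides, a contradiction.
\end{proof}

Call $(i,j,k)\in\ZZ^3$ {\bf admissible} if $(j-i,\;k-j,\;i+1-k)$ is a cyclic permutation of one of the triples above. Then $(i,j,k)$ is admissible if and only if $(k-1,i,j)$ is. Also, any two coordinates of an admissible triple determine the third, since the entries of the triples are pairwise distinct.

Let $S^I=\{1,\Delta\}\cup\{a_i,c_i\mid i\in\ZZ\}$, where $a_i$, $c_i$ and $\Delta$ have weights $1$, $2$ and $3$. Besides products with $1$, define
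$$a_ic_i=c_ia_{i+1}=\Delta,\qquad a_ja_k=c_i\quad\text{for admissible }(i,j,k).$$

\begin{lemma}
The set $S^I$ is a Garside germ.
\end{lemma}

\begin{proof}
The product is well defined and cancellative by the preceding remarks, and every element divides $\Delta$ on both sides. By weights, associativity only needs checking for three elements $a_i,a_j,a_k$. The product $a_i(a_ja_k)$ is defined exactly when $(i,j,k)$ is admissible, and $(a_ia_j)a_k$ is defined exactly when $(k-1,i,j)$ is. These conditions are equivalent, and both products then equal $\Delta$.

Finally, $a_j$ left divides $c_i$ if and only if $j-i\in D$. If $a_j$ and $a_{j'}$ both left divide $c_i$ and $c_{i'}$, then
$$(j-i)+(j'-i')=(j'-i)+(j-i'),$$
so $j=j'$ or $i=i'$ by Lemma~\ref{L:Sidon}. Thus two distinct elements of weight $1$ have at most one common multiple of weight $2$, and dually. This makes $S^I$ a lattice.
\end{proof}

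\begin{proof}[Proof of Theorem~\ref{T:example}]
Let $G^I$ be the Garside group of $S^I$. We have $a_i\Delta=a_ic_ia_{i+1}=\Delta a_{i+1}$, so $\tau(a_i)=a_{i+1}$ and $\tau(c_i)=c_{i+1}$. Hence there are four $\tau$-orbits of simple elements. Eliminating generators, and writing $a_i=\Delta^{-i}a_0\Delta^i$, we get
$$G^I=\bigl\langle a_0,\Delta\ \big|\ a_0\,a_{100^n}\,a_{11\cdot100^n}=\Delta\quad(n\in I)\bigr\rangle .$$

If $n\notin I$, the $n$-th relation fails in $G^I$. Indeed, it would make $a_0a_{100^n}$ simple, whereas this product is not defined in $S^I$. So the $n$-th relation holds in $G^I$ if and only if $n\in I$.

It follows that the word problem of $G^I$ is unsolvable when $I$ is not recursive. It also follows that, when $I$ is infinite, no finite subset of the displayed relations implies the others, so $G^I$ is not finitely presented. Automatic groups are finitely presented~\cite{Epstein}, and the theorem follows by taking $I$ to be any non-recursive set.
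\end{proof}

\end{document}
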